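# A Short Proof of the Vertex Theorem for Higher-order Delaunay Mosaics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of a theorem of Edelsbrunner and Osang: for $k \geq 2$, each vertex of the order-$k$ Delaunay mosaic of a locally finite set in $\mathbb{R}^d$ belongs to a $d$-cell of generation at least $2$. The proof moves a sphere and applies the intermediate value theorem. It uses no hyperplane arrangement, and it directly yields a cell of full dimension.

**Keywords.** Delaunay mosaics, Voronoi tessellations, separating spheres, inversion.

## 1 Introduction

The order-$k$ Voronoi tessellation of a set $A \subseteq \mathbb{R}^d$ groups the points of space according to which $k$ points of $A$ are nearest to them. It goes back to Shamos and Hoey [9]. Aurenhammer [1] realized its dual, the order-$k$ Delaunay mosaic, as a weighted first-order mosaic whose vertices are averages of $k$ points. To compute with this description, one has to know which subsets of size $k$ give vertices. Edelsbrunner and Osang [6] assign a *generation* to each $d$-cell and observe that the cells of generation at least $2$ can be read off from mosaics of lower order. Their algorithm rests on the theorem that, for $k \geq 2$, these cells contain all vertices.

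In the plane, the distinction between the generations is that between the new and old Voronoi vertices in the incremental construction of Lee [7]. Claverol *et al.* [3, Property 6] prove by elementary means that each bounded planar domain of order $k \geq 2$ has vertices of both kinds. The proof for general $d$ in [6, Section 3.2] passes to an arrangement of hyperplanes in $\mathbb{R}^{d+1}$. A lemma on bowls and lids shows that each chamber of depth at least $2$ has two upper facets, and the connectivity of the upper boundary gives two that meet. Their intersection is dual to a $2$-dimensional rhomboid, which is then extended to one of dimension $d+1$. As written in the arXiv version, this last step leaves open the possibility of generation $d+1$, for which the slice of the rhomboid is a single vertex and not a $d$-cell.

In this paper, we replace these steps by a comparison of two continuous functions on a line segment. Where they agree, we find a sphere that certifies both the generation and the dimension of the cell. The tools are classical: moving a sphere until it meets a new point is the method of Delaunay [4], and our functions come from inversion, which Brown [2] applied to Voronoi tessellations. The description of higher-order domains by spheres is also standard; see e.g. [5, 8].

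Section 2 gives the definitions and phrases them in terms of spheres. Section 3 proves the theorem, and Section 4 relates it to the algorithm. Section 5 discusses degenerate and weighted input.

## 2 Definitions

Let $A \subseteq \mathbb{R}^d$ be *locally finite*, so each bounded region contains finitely many of its points. It is in *general position* if no $d+1$ of its points lie on a hyperplane and no $d+2$ lie on a sphere. For a non-empty finite proper subset $Q \subseteq A$, the *domain* of $Q$ is

$$
\mathrm{dom}(Q) = \Big\{ x \in \mathbb{R}^d \;\Big|\; \max_{q \in Q} \|x-q\| \leq \min_{a \in A \setminus Q} \|x-a\| \Big\}.
$$

The domains with $\#Q = k$ form the *order-$k$ Voronoi tessellation*, and its dual is the *order-$k$ Delaunay mosaic*, $\mathrm{Del}_k(A)$. We identify each vertex of the mosaic with the corresponding set $Q$, whose domain is non-empty.

A sphere *separates* $Q$ if each point of $Q$ lies inside or on it, and each point of $A \setminus Q$ lies outside or on it. Thus $\mathrm{dom}(Q)$ consists of the centers of the separating spheres.

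Assuming general position, the $d$-cells and their generations are described as follows [5, 6]. Take a sphere through $d+1$ points of $A$, and write $A_{in}$ and $A_{on}$ for the points of $A$ inside and on it. If $g = k - \#A_{in}$ satisfies $1 \leq g \leq d$, then the center of the sphere is a vertex of the order-$k$ Voronoi tessellation. The vertices of the dual $d$-cell are the sets $Q$ of size $k$ with

$$
A_{in} \subseteq Q \subseteq A_{in} \cup A_{on},
$$

and $g$ is called the *generation* of this cell. All $d$-cells arise in this way. The two inclusions say that the sphere separates $Q$, and $g$ counts the points of $Q$ on the sphere. We can therefore restate the definition.

**Proposition 1 (Cells and Spheres).** *Let $A$ be locally finite and in general position, and let $1 \leq g \leq d$. A vertex $Q$ of $\mathrm{Del}_k(A)$ belongs to a $d$-cell of generation $g$ if and only if some sphere separates $Q$ and passes through $d+1$ points of $A$, exactly $g$ of which are in $Q$.*

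## 3 Combinatorial Properties

By Proposition 1, we are looking for a separating sphere through $d+1$ points, with at least two in $Q$ and at least one not in $Q$. We first explain why it is enough to find three such points.

### 3.1 Completing Spheres

The following lemma is the familiar fact that each cell of a mosaic is a face of a $d$-cell. We include the proof for completeness.

**Lemma 2.** *Let $A$ be locally finite and not contained in a hyperplane, and let $S$ be a sphere that separates $Q$ and passes through at least two points of $A$. Then there is a sphere $S'$ that separates $Q$ such that $S' \cap A$ contains $S \cap A$ and affinely spans $\mathbb{R}^d$.*

*Proof.* If $S \cap A$ lies in a hyperplane, $H$, pick $b \in A \setminus H$. Moving the center along the line orthogonal to $H$, while keeping $S \cap H$ on the sphere, we can reach a sphere through $b$. Stop the first time the sphere meets a point of $A \setminus H$. There is a first time because the motion sweeps out a bounded region. No point has changed sides, so the sphere still separates $Q$, and the affine hull of the points on it has grown. Repeat until this hull is $\mathbb{R}^d$. ∎

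In general position, $S'$ passes through exactly $d+1$ points of $A$.

### 3.2 Identifying Vertices

Here is the idea. Start with a separating sphere through points $q \in Q$ and $a \notin Q$, and turn it into a sphere through $q$, $a$, and a second point of $Q$, keeping $q$ and $a$ on it throughout. At each moment, shrink the sphere toward $q$ just enough that no point of $A \setminus Q$ is inside. The shrunken sphere always passes through $q$ and a point of $A \setminus Q$, and sooner or later it meets a second point of $Q$.

The conditions on $d$ and $\#A$ in the statement below are implicit in [6], since without them the mosaic has no $d$-cells of generation $2$ or higher.

**Theorem 3 (Edelsbrunner and Osang [6]).** *Let $A \subseteq \mathbb{R}^d$ be locally finite and in general position, with $2 \leq d < \#A$ and $2 \leq k < \#A$. Then each vertex of $\mathrm{Del}_k(A)$ belongs to a $d$-cell of generation $g \geq 2$.*

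*Proof.* Let $Q$ be a vertex. Its domain is non-empty and contains no point of $A \setminus Q$, so it has a boundary point, $x$. There the inequality defining the domain is an equality, so $x$ is the center of a separating sphere through points $q \in Q$ and $a \in A \setminus Q$. Pick $p \in Q \setminus \{q\}$. The points $p, q, a$ are not collinear, so some sphere passes through all three. Let $z$ be its center.

Place the origin at $q$, and set $h_b(y) = 2\langle y, b \rangle / \|b\|^2$ for each $b \in A \setminus \{q\}$. For $t > 0$, we have

$$
\|b - y/t\|^2 - \|y/t\|^2 = \|b\|^2 \, \big(1 - h_b(y)/t\big). \tag{1}
$$

Hence $b$ lies inside, on, or outside the sphere through $q$ with center $y/t$ according to whether $h_b(y)$ is larger than, equal to, or smaller than $t$. For $y$ on the segment from $x$ to $z$, define

$$
m(y) = \min_{b \in Q \setminus \{q\}} h_b(y), \qquad M(y) = \max_{b \in A \setminus Q} h_b(y).
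$$

The linear function $h_a$ equals $1$ at $x$ and at $z$, so $M \geq 1$ on the entire segment. Since $h_b(y) \geq 1$ requires $\|b\| \leq 2\|y\|$, only finitely many points compete for the maximum. Both functions are therefore well defined and continuous. Applying (1) with $t = 1$ to the spheres centered at $x$ and $z$ gives

$$
m(x) \geq 1 = M(x), \qquad m(z) \leq h_p(z) = 1 \leq M(z).
$$

By the intermediate value theorem, there is a point $y$ on the segment with $m(y) = M(y)$. Call this value $t$, and note that $t \geq 1$.

By (1), the sphere through $q$ with center $y/t$ separates $Q$. It passes through the point of $Q \setminus \{q\}$ that attains the minimum and through the point of $A \setminus Q$ that attains the maximum. Lemma 2 completes it to a separating sphere through $d+1$ points, of which at least two and at most $d$ are in $Q$. The claim follows from Proposition 1. ∎

Up to a factor $2$, the gradient of $h_b$ is the image of $b$ under inversion in the unit sphere centered at $q$. After this inversion, the proof turns a hyperplane that separates two sets until it touches both.

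## 4 Algorithm

We recall how Theorem 3 supplies the vertices for the algorithm in [6]. Let $Q$ be a vertex of $\mathrm{Del}_k(A)$, and take the sphere constructed above, with sets $A_{in}$ and $A_{on}$ and generation $2 \leq g \leq d$. The same sphere defines a first-generation cell in the mosaic of order $k-g+1 < k$, whose vertices are the sets $A_{in} \cup \{b\}$ with $b \in A_{on}$. Their intersection and union reveal $A_{in}$ and $A_{on}$, and $Q$ is obtained by adding $g$ points of $A_{on}$ to $A_{in}$. The algorithm lists these sets for $g = 2, \ldots, d$, so it relies on both bounds on $g$.

## 5 Discussion

The proof of Theorem 3 adapts to other versions of the statement with little change. We describe three.

*Degenerate sets.* General position can be replaced by the assumption that $A$ affinely spans $\mathbb{R}^d$. The $d$-cells then correspond to the spheres for which $A_{on}$ spans $\mathbb{R}^d$ and $\#A_{in} < k < \#A_{in} + \#A_{on}$, and the generation is still $k - \#A_{in}$. The only step that needs attention is the existence of $z$. Apply Lemma 2 to the sphere centered at $x$, so that the points on it span $\mathbb{R}^d$, and let $x$ be the new center. If two of these points are in $Q$, we are done. Otherwise, since $d \geq 2$, one of them lies off the line through $p$ and $q$. It is not in $Q$, so we can use it as $a$.

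*Generation $d+1$.* If we also admit the single-vertex slices of generation $d+1$, the statement extends to $d = 1$ and to $k = \#A$, as long as $A$ spans $\mathbb{R}^d$. This weaker conclusion is immediate. Shrink a separating sphere concentrically until it meets a point $q \in Q$, shrink it toward $q$ until it meets a second point of $Q$, and apply Lemma 2. The comparison of $m$ and $M$ serves to keep a point of $A \setminus Q$ on the sphere, which is what makes the cell $d$-dimensional.

*Weighted setting.* As remarked in [6], the theorem persists for weighted points provided each of them has a full-dimensional first-order domain. Our proof covers this case as well. Let $A$ be finite and in general position, and write $\pi_b(x) = \|x-b\|^2 - w_b$ for the power of $x$ with respect to the point $b$ with weight $w_b$. Replace spheres by pairs $(x,r)$, with $b$ inside, on, or outside according to whether $\pi_b(x)$ is smaller than, equal to, or larger than $r$. The domain of $Q$ has a boundary point because it lies in a half-space. Place the origin in the interior of the first-order domain of $q$, so that $c_b = \pi_b(0) - \pi_q(0) > 0$ for all $b \neq q$, and set $h_b(y) = 2\langle y, b-q \rangle / c_b$. Then

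$$
\pi_b(y/t) - \pi_q(y/t) = c_b \, \big(1 - h_b(y)/t\big)
$$

takes the place of (1), and the rest of the argument is the same.
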